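\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ot}{\otimes}
\newcommand{\Zhat}{\widehat{Z_{\rm r}}}

\begin{document}

\title[Invariant Hopf $2$-cocycles: a short proof]{A short proof of the classification of invariant Hopf $2$-cocycles for connected algebraic groups}
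\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Etingof and Gelaki computed the second invariant cohomology group $H^2_{\rm inv}(G)$ of a connected affine algebraic group $G$ over an algebraically closed field of characteristic $0$. We give a short proof of their theorem. The main step applies the Artin--Rees lemma to the logarithm series, and produces an equivariant map $G\to\Lie(G)$ whose differential at $1$ is the identity. The proof uses neither Cayley maps nor the support theorem for Hopf $2$-cocycles, and it needs no prior treatment of commutative, unipotent or nilpotent groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an affine algebraic group over an algebraically closed field $k$. The identity functor of $\Rep(G)$ may carry tensor structures other than the obvious one. Their isomorphism classes form the {\em second invariant} (or {\em lazy}) {\em cohomology group} $H^2_{\rm inv}(G)$, whose elements are represented by invariant Hopf $2$-cocycles $J$ for the function algebra $\cO(G)$; see \cite{Da1,BC,GK}.

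For finite $G$, Davydov \cite{Da3} and Guillot and Kassel \cite{GK} studied this group through a map $\Theta$ which records the $R$-matrix $J_{21}^{-1}J$. This map can fail to be injective or surjective, and the group can be noncommutative. Connected groups behave better. Neshveyev and Tuset \cite{NT} found the answer for compact connected groups, and Etingof and Gelaki \cite[Theorem 7.8]{EG} proved that for every connected $G$ in characteristic $0$ there is a natural isomorphism
\begin{equation}\label{answer}
H^2_{\rm inv}(G)\cong \Hom(\wedge^2\Zhat,k^\times)\times(\z_{\rm r}\ot\z_{\rm u})\times(\wedge^2\g_{\rm u})^G.
\end{equation}
Here $Z_{\rm r}\times Z_{\rm u}$ is the decomposition of the center of $G$ into its reductive and unipotent parts, $\Zhat$ is the character group of $Z_{\rm r}$, and $\z_{\rm r},\z_{\rm u},\g_{\rm u}$ are the Lie algebras of $Z_{\rm r}$, $Z_{\rm u}$ and the unipotent radical $G_{\rm u}$ of $G$.

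Our aim is a short proof of (\ref{answer}); see Theorem \ref{main}. We keep the general plan of \cite{Da3,GK,EG}, which is to show that $[J]$ is determined by its $R$-matrix and then to list the $R$-matrices. The simplifications are as follows.

The deepest ingredient of \cite{EG} is an equivariant map $G\to\Lie(G)$ whose differential at $1$ is the identity (\cite[Lemma 7.2]{EG}, credited there to Popov). It is extracted from the theory of generalized Cayley maps \cite[Section 10]{LPR}. We construct it directly: a long truncation of the series $\log g$ is close to taking values in $\Lie(G)$, and the Artin--Rees lemma removes the error.

The proof in \cite{EG} also uses the support theorem for Hopf $2$-cocycles \cite[Theorem 3.1]{G}, and it passes through a classification of cocycles for commutative groups (by means of the Hochschild--Kostant--Rosenberg theorem) and then for nilpotent groups. We avoid all of this by taking the logarithm of the $R$-matrix and computing one trace. Lastly, the group law follows from a short commutator identity, which replaces the computation with structure constants in \cite[Proposition 2.9]{EG}. Apart from textbook algebra and structure theory of algebraic groups, we rely only on the uniqueness of symmetric fiber functors over an algebraically closed field.

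The paper is arranged as follows. Section 2 fixes notation and contains two elementary lemmas. In Section 3 we construct the equivariant logarithm. In Section 4 we use it to show that symmetric invariant cocycles are trivial. In Section 5 we list the $R$-matrices and deduce (\ref{answer}).

\section{Preliminaries}

From now on $k$ is algebraically closed of characteristic $0$, $G$ is a connected affine algebraic group over $k$, $\g:=\Lie(G)$ and $G_{\rm r}:=G/G_{\rm u}$. Modules over algebraic groups are rational and finite dimensional. Standard facts on algebraic groups can be found in \cite{B,Sp}.

\subsection{The algebra $\cO(G)^*$}
Let $\cH:=\cO(G)^*$, with the convolution product. An element $x\in\cH$ acts on each $G$-module $V$ by an operator $x_V$, which is a linear combination of the operators $g_V$, $g\in G$. This identifies $\cH$ with the algebra of endomorphisms of the forgetful functor on $\Rep(G)$. Logarithms and exponentials of elements which act unipotently, respectively nilpotently, are defined module by module.

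Let $\Delta:\cH\to\cO(G\times G)^*$ and $\varepsilon:\cH\to k$ be dual to the product and the unit of $\cO(G)$. Thus $\Delta(x)$ acts on $V\ot V'$ by $x_{V\ot V'}$, and $\varepsilon(x)=x_k$. The grouplike elements of $\cH$ form $G$, and the primitive ones form $\g$. As $G$ is connected, an element of $\cH$ which commutes with $\g$ is central.

\subsection{Invariant Hopf $2$-cocycles}
An element of $\cO(G\times G)^*$ is {\em invariant} if it commutes with $g\ot g$ for all $g\in G$. A {\em Hopf $2$-cocycle} is an invertible $J\in\cO(G\times G)^*$ with
$$
(\Delta\ot\id)(J)J_{12}=(\id\ot\Delta)(J)J_{23},\qquad (\varepsilon\ot\id)(J)=(\id\ot\varepsilon)(J)=1.
$$
It is {\em symmetric} if $J_{21}=J$. The invariant cocycles form a group $Z^2_{\rm inv}(G)$. For invertible $x\in\cH$ with $\varepsilon(x)=1$, put $\partial x:=\Delta(x)(x\ot x)^{-1}$. The cocycles $\partial x$ with $x$ central are symmetric and form a central subgroup $B^2_{\rm inv}(G)$. By definition,
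$$H^2_{\rm inv}(G):=Z^2_{\rm inv}(G)/B^2_{\rm inv}(G).$$

An {\em $R$-matrix} will mean an invertible invariant $R\in\cO(G\times G)^*$ with
\begin{equation}\label{hex}
(\Delta\ot\id)(R)=R_{13}R_{23},\quad (\id\ot\Delta)(R)=R_{13}R_{12},\quad R_{21}=R^{-1}.
\end{equation}
For $J\in Z^2_{\rm inv}(G)$ set $R^J:=J_{21}^{-1}J$. Since $J$ is a tensor structure on the identity functor, it transports the flip $\sigma$ to another symmetric braiding of $\Rep(G)$, namely
\begin{equation}\label{flip}
J^{-1}\sigma J=\sigma R^J.
\end{equation}
The axioms of a symmetric braiding say that $R^J$ is an $R$-matrix. Directly from the definition, we have
\begin{equation}\label{sameR}
R^J=R^{J'}\iff J'J^{-1}\text{ is symmetric.}
\end{equation}

\subsection{Reductive groups}
We recall two well known facts.

\begin{lemma}\label{red}
Let $L$ be a connected reductive group.
\begin{enumerate}
\item An automorphism of $L$ which fixes the isomorphism class of every simple module is inner.
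\item A surjective homomorphism $\rho:L\to L'$ maps the center onto the center.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After composing with an inner automorphism, we may assume that a Borel subgroup and a maximal torus $T$ in it are preserved. Then every dominant weight is fixed, so the automorphism is trivial on $T$. Hence it is conjugation by an element of $T$ \cite[Theorem 9.6.2]{Sp}.

(2) Let $K:=\ker\rho$. Write $L=L_1K^0$, where $L_1$ is connected, commutes with $K^0$, and has finite intersection with $K$. A central element of $L'$ has the form $\rho(l)$ with $l\in L_1$. The map $L_1\to L_1\cap K$, $h\mapsto lhl^{-1}h^{-1}$, is constant, so $l$ is central.
\end{proof}

\subsection{Invariant elements of $\wedge^2\g$}
The first part of the next lemma is due to Davydov (see \cite[Lemma 2.8]{EG}). For invariant $s$, the second part is contained in \cite[Proposition 2.9]{EG}.

\begin{lemma}\label{comm}
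Let $r\in(\wedge^2\g)^{\g}$.
\begin{enumerate}
\item The components of $r$ span an abelian ideal $\mathfrak a$ of $\g$.
\item For every $s\in\wedge^2\g$ we have $[r,[r,s]]=0$ in $U(\g)^{\ot2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By invariance, $\mathfrak a$ is an ideal, and $r_{ij}$ commutes with $r_{il}+r_{jl}$ whenever $\{i,j,l\}=\{1,2,3\}$. As $r$ is skew, this says that any two of $[r_{12},r_{13}]$, $[r_{12},r_{23}]$, $[r_{13},r_{23}]$ add up to zero. So $[r_{12},r_{13}]=0$, which means that $\mathfrak a$ is abelian.

(2) For $b\in\g$ let $D(b):=[r,b\ot1]=-[r,1\ot b]$. These elements lie in $\mathfrak a\ot\mathfrak a$, so they commute with $r$ and with each other. By the Leibniz rule, $[r,[r,b\ot b']]=-2D(b)D(b')$, which is symmetric in $b,b'$.
\end{proof}

\section{Equivariant logarithms}

Maps of the following kind are called quasi-logarithms in \cite[Definition 1.8.1]{KV}. For reductive $G$ one gets such a map by projecting $g-1$ equivariantly from $\Mat_n$ to $\g$. In general no such projection is available.

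\begin{theorem}\label{qlog}
There is a morphism of varieties $\phi:G\to\g$ such that $d\phi_1=\id$ and $\phi(hgh^{-1})=\Ad(h)\phi(g)$ for all $g,h\in G$.
\end{theorem}

\begin{proof}
Embed $G$ in $SL_n$ so that a Borel subgroup $B=T\ltimes B_{\rm u}$ is upper triangular, with $T$ diagonal. Let $X:G\to\Mat_n$ be the map $g\mapsto g-1$, and write $\det(\tau-X)=\tau^n+s_1\tau^{n-1}+\dots+s_n$. Put
$$
Q:=k[s_1,\dots,s_n]\subseteq\cO(G),\qquad \m:=(s_1,\dots,s_n)\subset Q,\qquad M:=Q[X].
$$
The elements of $M$ are conjugation equivariant maps $G\to\Mat_n$. By the Cayley--Hamilton theorem, $M$ is a finitely generated $Q$-module and $X^n\in\m M$. Restriction to $B$ and reduction modulo $\g$ give a $Q$-linear map
$$\pi:M\to P:=\cO(B)\ot(\Mat_n/\g).$$
Every element of $G$ is conjugate to an element of $B$, so the maps in $\ker\pi$ take values in $\g$.

The ring $Q$ acts on $\cO(B)=\cO(T)\ot\cO(B_{\rm u})$ through the first factor. Moreover, $\cO(T)$ is finite over $Q$, because it is generated by the diagonal entries of $X$, and these are roots of $\det(\tau-X)$. So $P$ is a direct sum of finitely generated $Q$-modules. The Artin--Rees lemma, applied to a finite subsum containing $\pi(M)$, gives $q\ge2$ with
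\begin{equation}\label{AR}
\pi(M)\cap\m^qP\subseteq\m^2\pi(M).
\end{equation}

Consider the truncated logarithm $\ell:=\sum_{j=1}^{nq}(-1)^{j-1}X^j/j\in M$. We claim that $\pi(\ell)\in\m^qP$. This is the classical argument showing that the logarithm of a unipotent element lies in $\g$, carried out over the ring $C:=\cO(B)/\m^q\cO(B)$. Over $C$ we have $1+X\in G(C)$ and $X^{nq}=0$, so $(1+X)^t:=\sum_{j=0}^{nq}\binom tjX^j$ is a matrix over $C[t]$. Let $F$ be a polynomial on $\Mat_n$ which vanishes on $G$. Then $F((1+X)^t)\in C[t]$ vanishes at $t=0,1,2,\dots$, hence is zero. Differentiating at $t=0$ gives $dF_1(\ell)=0$ in $C$. Since $\g$ is the common kernel of the forms $dF_1$, the claim follows.

By (\ref{AR}), there is $\nu\in\m^2M$ with $\pi(\nu)=\pi(\ell)$. Then $\phi:=\ell-\nu$ is equivariant and takes values in $\g$. All $s_i$ vanish at $1$, so $d\nu_1=0$ and $d\phi_1=d\ell_1=\id$.
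\end{proof}

We use $\phi$ in the same way as \cite[Propositions 7.1 and 7.3]{EG}.

\begin{corollary}\label{der}
If $y\in\cH$ and $[y,\g]\subseteq\g$, then there is $b\in\g$ such that $[y,a]=[b,a]$ for all $a\in\g$.
\end{corollary}

\begin{proof}
Pairing with $\phi\in\cO(G)\ot\g$ defines a linear map $p:\cH\to\g$. It is the identity on $\g$ and commutes with the adjoint action. Hence $[y,a]=p([y,a])=[p(y),a]$.
\end{proof}

\section{Symmetric invariant Hopf $2$-cocycles}

The following statement is \cite[Proposition 7.3]{EG}.

\begin{proposition}\label{norm}
If $x\in\cH^\times$ and $xGx^{-1}=G$, then $x=gz$ with $g\in G$ and $z$ central in $\cH$.
\end{proposition}

\begin{proof}
We may assume that $\varepsilon(x)=1$, and we are free to multiply $x$ by elements of $G$. Looking at a faithful module, we see that conjugation by $x$ is an automorphism $\alpha$ of the algebraic group $G$. We also write $\alpha$ for its differential $a\mapsto xax^{-1}$.

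{\bf Step 1.} For every module $V$, the operator $x_V$ is an isomorphism from $V$ to its pullback under $\alpha$. By Lemma \ref{red}(1), we may therefore assume that $\alpha$ induces the identity on $G_{\rm r}$.

{\bf Step 2.} Let $W:=\g_{\rm u}/[\g_{\rm u},\g_{\rm u}]$, let $\rho:G_{\rm r}\to GL(W)$ be the adjoint action, and let $\gamma\in GL(W)$ be induced by $\alpha$. We show that one can arrange $\gamma=1$ as well.

Choose a Levi decomposition $G=G_{\rm r}\ltimes G_{\rm u}$. For a $G_{\rm r}$-module $V$, extend the action of $G_{\rm r}$ on $V\oplus(W\ot V)$ to $G$ by letting $a\in\g_{\rm u}$ kill $W\ot V$ and send $v\in V$ to $\bar a\ot v$. The resulting $G$-module has submodule $W\ot V$ and quotient $V$. On this module, the relation $xa=\alpha(a)x$ reads
$$x_{W\ot V}(\bar a\ot v)=\gamma(\bar a)\ot x_Vv.$$
Starting from $x_k=1$, we obtain $x_{W^{\ot j}}=\gamma^{\ot j}$ for all $j\ge0$. Equivalently, $\langle x,F\circ\rho\rangle=F(\gamma)$ for every polynomial $F$ on $\End(W)$. Taking $F$ to vanish on the closed subgroup $\rho(G_{\rm r})$ of $GL(W)$, we conclude that $\gamma\in\rho(G_{\rm r})$.

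By Step 1, $\gamma$ commutes with $\rho(G_{\rm r})$. So by Lemma \ref{red}(2), $\gamma=\rho(l)$ with $l$ central in $G_{\rm r}$. After replacing $x$ by $l^{-1}x$, the automorphism $\alpha$ is trivial on both $\g/\g_{\rm u}$ and $W$. It is then trivial on all quotients of the lower central series of $\g_{\rm u}$, hence unipotent on $\g$.

{\bf Step 3.} The logarithms of the unipotent Jordan parts of the operators $x_V$ are natural in $V$, so they define an element $y\in\cH$. Conjugation by $x_V$ on $\End(V)$ has unipotent part $\exp(\ad y_V)$, and it acts on the image of $\g$ by the unipotent operator $\alpha$. Hence $[y,a]=(\log\alpha)(a)$ for all $a\in\g$. By Corollary \ref{der}, $\log\alpha=\ad b$ for some $b\in\g$. Since $\ad b$ is nilpotent, we may replace $b$ by its nilpotent part. Then $g:=\exp(b)\in G$ satisfies $\Ad(g)=\alpha$, so $g^{-1}x$ commutes with $\g$ and is central.
\end{proof}

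\begin{remark}
Steps 1 and 3 follow \cite{EG}, where one passes from Step 1 directly to the case in which $x$ maps to $1\in\cO(G_{\rm r})^*$. Step 1 by itself only makes the image of $x$ central, which is why Step 2 is included.
\end{remark}

\begin{corollary}\label{inj}
For $J,J'\in Z^2_{\rm inv}(G)$, we have $[J]=[J']$ if and only if $R^J=R^{J'}$.
\end{corollary}

\begin{proof}
By (\ref{sameR}), we must show that every symmetric $J\in Z^2_{\rm inv}(G)$ lies in $B^2_{\rm inv}(G)$. The forgetful functor with tensor structure $J$ is a symmetric fiber functor on $\Rep(G)$. By \cite[Theorem 3.2]{DM}, the tensor isomorphisms from the standard fiber functor to any symmetric fiber functor form a $G$-torsor, and this torsor has a point since $k$ is algebraically closed. So $J=\partial x$ for some $x\in\cH^\times$ with $\varepsilon(x)=1$. For $g\in G$, invariance of $J$ gives
$$\Delta(x^{-1}gx)=(x\ot x)^{-1}J^{-1}(g\ot g)J(x\ot x)=x^{-1}gx\ot x^{-1}gx.$$
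Thus $x^{-1}Gx\subseteq G$, and equality holds by comparing dimensions. By Proposition \ref{norm}, $x=gz$ with $g\in G$ and $z$ central, whence $J=\partial z$.
\end{proof}

\section{The computation of $H^2_{\rm inv}(G)$}

\subsection{$R$-matrices}
Since $\cO(Z_{\rm r})=k[\Zhat]$, a bicharacter $\beta$ of $\Zhat$ is an element of $\cO(Z_{\rm r}\times Z_{\rm r})^*$, hence a central element of $\cO(G\times G)^*$. Set
$$\mathfrak r:=(\z_{\rm r}\ot\z_{\rm u})\oplus(\wedge^2\g_{\rm u})^G\subseteq(\wedge^2\g)^G,$$
where the first summand is embedded by $a\ot b\mapsto a\ot b-b\ot a$. As $\g_{\rm u}$ kills simple $G$-modules, $\mathfrak r$ kills simple $G\times G$-modules, and so acts nilpotently on all $G\times G$-modules.

For each $\chi\in\Zhat$, choose a simple $G$-module $V_\chi$ on which $Z_{\rm r}$ acts by $\chi$. One can take a simple submodule of the $\chi$-eigenspace of $\cO(G)$, which is nonzero because $\cO(G)\to\cO(Z_{\rm r})$ is onto. For $r\in\mathfrak r$,
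\begin{equation}\label{scalar}
\beta e^r\text{ acts on }V_\chi\ot V_{\chi'}\text{ by the scalar }\beta(\chi,\chi').
\end{equation}

\begin{proposition}\label{Rmat}
Every $R$-matrix has the form $R=\beta e^r$ for a unique bicharacter $\beta$ of $\Zhat$ and a unique $r\in\mathfrak r$. If $R=R^J$ with $J\in Z^2_{\rm inv}(G)$, then $\beta$ is alternating.
\end{proposition}

\begin{proof}
We begin with the usual reduction to a commutative subgroup (cf.\ \cite[Subsection 4.4]{Da2}, \cite[Proposition 2.1]{G}). View $R$ as a bilinear form on $\cO(G)$. The first two identities in (\ref{hex}) make it a skew Hopf pairing, and the third gives $R(f',f)=R(f,Sf')$, where $S$ is the antipode. So its left and right radicals coincide and form a Hopf ideal. This ideal defines a closed subgroup $A\subseteq G$, and $R$ descends to a nondegenerate form on $\cO(A)$. Since $R$ is invariant, $A$ is normal. Since $R$ pairs the commutative product of $\cO(A)$ with its coproduct, $A$ is commutative.

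Write $A=A_{\rm r}\times A_{\rm u}$. Both factors are normal in $G$. Hence $A_{\rm u}\subseteq G_{\rm u}$, and $A_{\rm r}\subseteq Z_{\rm r}$ because a connected group centralizes its normal diagonalizable subgroups. Enlarge $A$ to $Z_{\rm r}\times A_{\rm u}$, and work in the commutative algebra $\cO(A\times A)^*$.

The simple $A$-modules are the characters $\chi\in\Zhat$. Let $\beta(\chi,\chi')$ be the scalar by which $R$ acts on $\chi\ot\chi'$. By (\ref{hex}), $\beta$ is a bicharacter with $\beta_{21}=\beta^{-1}$. Thus $\beta^{-1}R$ is invariant, satisfies (\ref{hex}), and acts trivially on simple $A\times A$-modules. So $r:=\log(\beta^{-1}R)$ is defined, invariant, skew, and primitive in each factor. With $\mathfrak a_{\rm u}:=\Lie(A_{\rm u})$, this means that
$$
r\in\big(\wedge^2\Lie(A)\big)^G=\wedge^2\z_{\rm r}\oplus(\z_{\rm r}\ot\mathfrak a_{\rm u}^G)\oplus(\wedge^2\mathfrak a_{\rm u})^G.
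$$
The first component of $r$ vanishes, since $r$ kills every $\chi\ot\chi'$. As $\mathfrak a_{\rm u}^G\subseteq\z_{\rm u}$, we get $r\in\mathfrak r$. Uniqueness follows from (\ref{scalar}).

Finally, let $R=R^J$. Taking the trace of (\ref{flip}) on $V_\chi\ot V_\chi$ and using (\ref{scalar}), we find $\dim V_\chi=\beta(\chi,\chi)\dim V_\chi$. So $\beta(\chi,\chi)=1$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Etingof--Gelaki]\label{main}
Let $G$ be a connected affine algebraic group over $k$. The assignment $[J]\mapsto(\beta,r)$, where $J_{21}^{-1}J=\beta e^r$, is an isomorphism of groups
$$
H^2_{\rm inv}(G)\xrightarrow{\ \cong\ }\Hom(\wedge^2\Zhat,k^\times)\times(\z_{\rm r}\ot\z_{\rm u})\times(\wedge^2\g_{\rm u})^G.
$$
In particular, $H^2_{\rm inv}(G)$ is commutative.
\end{theorem}

\begin{proof}
The map involves no choices. It is well defined and injective by Corollary \ref{inj} and Proposition \ref{Rmat}.

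Let $\beta$ be an alternating bicharacter and $r\in\mathfrak r$. Write $\Zhat$ as a direct product of cyclic groups with generators $\chi_i$. Let $K$ be the bicharacter with $K(\chi_i,\chi_j)=\beta(\chi_i,\chi_j)$ for $i<j$ and $K(\chi_i,\chi_j)=1$ for $i\ge j$, so that $K_{21}^{-1}K=\beta$. Put $J:=Ke^{r/2}$. This element is invariant and normalized. By Lemma \ref{comm}(1), both sides of the cocycle equation for $J$ equal
$$K_{12}K_{13}K_{23}\,e^{(r_{12}+r_{13}+r_{23})/2}.$$
So $J\in Z^2_{\rm inv}(G)$, and $R^J=\beta e^r$. This proves surjectivity, and shows that every class has a representative of this form.

Let $J'=K'e^{s/2}$ be another such representative, with $R^{J'}=\beta'e^s$. By Lemma \ref{comm}(2), $[r,s]$ commutes with $r$ and with $s$. Hence the Campbell--Hausdorff formula gives
$$R^{JJ'}=(J'_{21})^{-1}R^JJ'=\beta\beta'\,e^{s/2}e^re^{s/2}=\beta\beta'\,e^{r+s},$$
so our bijection is a homomorphism.
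\end{proof}

\begin{remark}
The bijectivity of $\Theta$ \cite[Theorem 7.4]{EG} also follows. The target of $\Theta$ is the set of $R$-matrices with trivial Drinfeld element, each recorded together with the subgroup defined by its radical, and $\Theta([J])=R^J$. Since $r$ is skew and its components commute, the Drinfeld element of $\beta e^r$ is the function $\chi\mapsto\beta(\chi,\chi)^{-1}$ on $\Zhat$. So the target consists of the elements $\beta e^r$ with $\beta$ alternating, and Theorem \ref{main} applies.
\end{remark}

\end{document}
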